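\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\n{\mathfrak{n}}
\def\b{\mathfrak{b}}
\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\z{\mathfrak{z}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\R{\mathcal{R}}
\def\J{\mathcal{J}}
\def\JJ{\mathbb{J}}
\def\D{\mathcal{D}}
\def\TT{\mathbb{T}}
\def\Tr{\mathrm{Tr}}
\def\ev{\mathrm{ev}}
\def\coev{\mathrm{coev}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Dual Difference Equations for Twisted Traces of Quantum Intertwiners
and Arbitrary Generalized Belavin-Drinfeld Triples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper builds on \cite{EV2} and \cite{ES2}.

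In \cite{EV2}, Etingof and Varchenko attached to finite-dimensional
$U_q(\g)$-modules $V_1,\ldots,V_N$ a function of two weights $\lambda,\mu$,
by taking traces of intertwiners between Verma modules. This function solves
the Macdonald-Ruijsenaars (MR) and quantum Knizhnik-Zamolodchikov-Bernard
(qKZB) equations in $\lambda$, and the dual MR and dual qKZB equations in $\mu$.

In \cite{ES2}, Etingof and Schiffmann twisted these traces by a generalized
Belavin-Drinfeld triple, that is, by an isometry $T:\Gamma_1\to\Gamma_2$
between two subsets of the Dynkin diagram $\Gamma$. They proved the MR and qKZB
equations for every triple. They obtained the dual equations only for
\emph{complete} triples, those with $\Gamma_1=\Gamma_2=\Gamma$, and they
expected no dual equations to exist otherwise (\cite{ES2}, Section 2.2,
Remark 2). The later work on these equations that is known to us stays within
complete triples: \cite{ESV} treats diagram automorphisms of affine algebras,
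and \cite{Sun}, \cite{DRS} treat $T=Id$.

Here we show that, contrary to this expectation, both dual systems exist for
every triple. The dual MR operators are given by a closed formula in terms of
Felder's dynamical R-matrix, and $\dim\l$ of them are algebraically
independent, where $\l$ is the space in which $\mu$ varies. The dual qKZB
equations come from a reduction theorem: an invertible difference operator in
$\mu$ carries the trace function of any triple to the trace function of a
diagram automorphism of a reductive subalgebra.

We then prove that these equations are optimal. We determine all scalar
functions of $\lambda$ which are, for every choice of modules, eigenvalues of
difference operators in $\mu$. We also find the smallest power of the dual qKZB
multipliers for which an equation exists. As far as we know, these two results
are new for complete triples as well.

Finally, we prove the dual MR equations for all triples of all symmetrizable
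Kac-Moody algebras. For non-complete triples of affine algebras we also obtain
the reduction theorem and the dual qKZB equations, with formal spectral
parameters.

\paragraph{Remark.} The arguments of Section 3 and of Lemma~\ref{L:rot} are
adapted from \cite{EV2} and \cite{ES2}. The new point in Section 3 is that the
twisting maps need not be invertible. Lemma~\ref{L:prod} extends the finite
product formula for nilpotent triples in \cite{ESS}, Section 3.5. The reduction
theorem has a geometric counterpart in the work of Lu and Yakimov \cite{LY},
where double cosets attached to a triple are described by twisted conjugacy
classes in Levi subgroups.

\subsection{Notations}

Until Section 8, $\g=\n_-\oplus\h\oplus\n_+$ is a simple complex Lie algebra.
We identify $\h$ with $\h^*$ by the invariant form. We write $\Gamma$ for the
set of simple roots, $\h_\RR$ for their real span, $Q_+$ for the monoid they
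generate, $\omega_\alpha$ for the fundamental weights, and
$\rho=\sum\omega_\alpha$. For a nondegenerate subspace $\mathfrak a\subset\h$,
the tensor inverse to the form on $\mathfrak a$ is $\Omega_{\mathfrak a}$.

Fix $\hbar\in\C\setminus i\RR$ and put $q^A=e^{\hbar A/2}$. The conventions for
$U_q(\g)$ are those of \cite{ES2}. In particular
$$\Delta(E_\alpha)=E_\alpha\otimes q^{\alpha}+1\otimes E_\alpha,\qquad
\Delta(F_\alpha)=F_\alpha\otimes 1+q^{-\alpha}\otimes F_\alpha,$$
and the universal R-matrix $\R$ lies in
$q^{\Omega_\h}U_q(\n_+)\hat\otimes U_q(\n_-)$. The braiding is
$\check\R_{VW}:V\otimes W\to W\otimes V$. All modules are weight modules, and
finite-dimensional ones have real weights. We denote by $M_\zeta$ the Verma
module with highest weight vector $v_\zeta$, and by $L_\zeta$ its irreducible
quotient. In a tensor product, $h^{(j)}$ is the weight of the $j$th factor and
$h^{(j\cdots k)}=h^{(j)}+\cdots+h^{(k)}$.

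\subsection{Generalized Belavin-Drinfeld triples and their periodic parts}

Fix subsets $\Gamma_1,\Gamma_2\subset\Gamma$ and a bijection
$T:\Gamma_1\to\Gamma_2$ preserving the form. Let $\h_0$ be the span of the
vectors $\alpha-T\alpha$, let $\l=\h_0^\perp$, and let $\l_\RR=\l\cap\h_\RR$.
A bar denotes orthogonal projection to $\l$. Note that $\rho\in\l$.

The relations $\alpha\sim T\alpha$ divide $\Gamma$ into $\dim\l$ classes. The
weights $\omega_I=\sum_{\alpha\in I}\omega_\alpha$, where $I$ is a class, freely
generate the monoid $P_+^T$ of dominant integral weights in $\l$.

By \cite{ESS}, Section 3.1, $T$ extends uniquely to an orthogonal operator $B$
on $\h$ which is the identity on $\l$. The operator $B-1$ is invertible on
$\h_0$. Define Hopf algebra endomorphisms $B$ of $U_q(\b_-)$ and $B^*$ of
$U_q(\b_+)$ by
$$B(q^h)=q^{Bh},\quad B(F_\alpha)=F_{T\alpha},\qquad
B^*(q^{Bh})=q^{h},\quad B^*(E_{T\alpha})=E_\alpha\qquad(\alpha\in\Gamma_1),$$
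the remaining generators being sent to zero. One has (\cite{ESS}, Section 4.1)
\begin{equation}\label{E:BR}
(B^*\otimes1)\R=(1\otimes B)\R .
\end{equation}

Let $\Gamma_3\subset\Gamma_1$ be the set of $T$-periodic roots, and let $d$ be
the order of $T$ on $\Gamma_3$. If $\Gamma_3=\emptyset$, the triple is called
nilpotent and $d=1$. Let $\g_3$ be the semisimple subalgebra with simple roots
$\Gamma_3$. We call the reductive subalgebra
$$\m=\g_3+\l$$
the \emph{periodic part} of the triple. Its center lies in $\l$. Let $\z$ be the
orthogonal complement of $\m\cap\h$ in $\h$; it is $B$-stable and commutes with
$\m$.

The rule $B(E_\alpha)=E_{T\alpha}$, $\alpha\in\Gamma_3$, respects the defining
relations. It therefore extends $B$ to the algebra generated by $U_q(\b_-)$ and
$U_q(\m)$. On $U_q(\m)$ this is a Hopf automorphism with $B^d=1$. For a
$U_q(\m)$-module $V$, we let $V^B$ be the same space with $x$ acting as
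$B^{-1}(x)$.

We need two gradings. Let $\varpi,\eta\in\h$ be orthogonal to $\Gamma_3$. For
$\alpha\in\Gamma\setminus\Gamma_3$, let $(\varpi,\alpha)=1$, and let
$(\eta,\alpha)$ be the largest $n\geq0$ for which $T^n\alpha$ is defined. Then
$\varpi\in\l$ and
\begin{equation}\label{E:eta}
(\eta,\alpha-T\alpha)=(\varpi,\alpha)\qquad(\alpha\in\Gamma_1).
\end{equation}
We call $(\varpi,\beta)$ the \emph{depth} of $\beta\in Q_+$, and also of an
element of $U_q(\b_-)$ of weight $-\beta$. Some power of $B$ kills all elements
of positive depth.

\subsection{Dynamical twists}

For $\lambda\in\l$ we abbreviate $q^{2(\lambda,\sigma)}$ to $e^\sigma$; this
depends only on $\bar\sigma$. Let $\mathcal E$ be the algebra of finite linear
combinations of the $e^\sigma$, $\sigma\in\l_\RR$. Let
$\mathcal S\supset\mathcal E$ be the algebra of formal series whose exponents
lie in finitely many sets $\sigma-\bar Q_+$, $\sigma\in\l_\RR$. Functions of
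$\lambda$ are always expanded in such series. Exponents are compared by the value
of $(\rho,\cdot)$.

Put $Y=q_1^{2\lambda}q^{\Omega_\l}$ and $Z=((1-B)^{-1}\otimes1)\Omega_{\h_0}$.

\begin{theo}[\cite{ESS}; \cite{ES2}, Theorem 1.1]\label{T:ESS}
There is an element $\J_T(\lambda)$ of $U_q(\b_-)\hat\otimes U_q(\b_+)$, of
$\l$-weight zero and with Cartan part $q^Z$, such that
\begin{equation}\label{E:ABRR}
\R^{21}q_1^{2\lambda}B_1(\J_T)=\J_T\,Y .
\end{equation}
The element
$\JJ_T(\lambda)=\J_T(\lambda+\frac12\bar h^{(1)}+\frac12\bar h^{(2)})$ satisfies
\begin{equation}\label{E:coc}
\JJ_T^{12,3}(\lambda)\JJ_T^{12}(\lambda+\bar h^{(3)})
=\JJ_T^{1,23}(\lambda)\JJ_T^{23}(\lambda).
\end{equation}
\end{theo}

A solution of (\ref{E:ABRR}) of $\l$-weight zero is determined by its Cartan
part. Indeed, suppose the Cartan part vanishes, and let $x$ be the first nonzero
term for the principal grading of the first factor. Then
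$x=q^{\Omega_\h}q_1^{2\lambda}B_1(x)Y^{-1}$. This is impossible, because the
operation on the right strictly lowers every exponent.

Theorem~\ref{T:ESS} is proved in \cite{ESS} for semisimple Lie algebras. Let
$\J_\m$ be the twist of $\g_3$ for the triple $(\Gamma_3,\Gamma_3,T)$. Since the
center of $\m$ lies in $\l$, it satisfies (\ref{E:ABRR}) with the R-matrix
$\R_\m$ of $U_q(\m)$ in place of $\R$. It also satisfies (\ref{E:coc}), and by
uniqueness it is fixed by $B\otimes B$. For both twists we put
$\JJ^{1\cdots N}=\JJ^{1,2\cdots N}(\lambda)\cdots\JJ^{N-1,N}(\lambda)$.

\section{Twisted traces and their dual equations}

\subsection{Definition}

Call $\mu$ \emph{generic} if $q^{2(\mu,\beta)}\notin q^\RR$ for all nonzero
$\beta\in Q_+$. Generic points are dense in $\l$, because $\rho\in\l$, and they
stay generic under real shifts. From now on $\mu\in\l$ is generic. By the usual
argument with the Casimir operator, a module in category $\mathcal O$ with
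weights in $\mu+\h_\RR$ is a direct sum of irreducible Verma modules. The same
is true for Levi subalgebras.

We recall some constructions from \cite{EV1}. Let $\zeta\in\mu+\h_\RR$, let $V$
be finite-dimensional, and let $v\in V[\nu]$. There is a unique intertwiner
$\Phi^v_\zeta:M_\zeta\to M_{\zeta-\nu}\otimes V$ such that the component of
$\Phi_\zeta^v v_\zeta$ along $v_{\zeta-\nu}$ is $v$. We write
$\Phi_\zeta^{v_1,\ldots,v_N}=\Phi^{v_1}\cdots\Phi_\zeta^{v_N}$. This equals
$\Phi_\zeta^{J(\zeta)(v_1\otimes\cdots\otimes v_N)}$ for a unipotent operator
$J(\zeta)$ of weight zero, the fusion operator. The exchange operator
$R_{WV}(\zeta)=J_{WV}(\zeta)^{-1}\R^{21}J^{21}_{VW}(\zeta)$ is Felder's dynamical
R-matrix. It does not depend on $T$, and
\begin{equation}\label{E:exch}
\check\R_{VW}\Phi_\zeta^{v,w}=\sum_i\Phi_\zeta^{w_i,v_i}
\quad\text{if}\quad R_{WV}(\zeta)(w\otimes v)=\sum_iw_i\otimes v_i .
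\end{equation}

Define $B:M_\zeta\to M_{B\zeta}$ by $xv_\zeta\mapsto B(x)v_{B\zeta}$ for
$x\in U_q(\n_-)$. Let $V_1,\ldots,V_N$ be finite-dimensional, let
$V=V_1\otimes\cdots\otimes V_N$, and let $V^\l=\bigoplus_{\nu\in\h_0}V[\nu]$.
For a product $v=v_1\otimes\cdots\otimes v_N$ of weight vectors with total weight
$\nu\in\h_0$, put
\begin{equation}\label{E:xi}
\xi=\mu+(B-1)^{-1}\nu ,
\end{equation}
so that $\bar\xi=\mu$ and $B\xi-\xi=\nu$. The trace function is defined by
$$\Psi^T_{V_1,\ldots,V_N}(\lambda,\mu)\,v
=\Tr_{|M_\xi}\big(\Phi_{B\xi}^{v_1,\ldots,v_N}Bq^{2\lambda}\big).$$
It lies in $e^\mu\,\mathrm{End}(V^\l)\otimes\mathcal S$ and has leading term
$e^\mu\cdot1$. Whenever $\xi$ occurs in an operator on $V^\l$, it is given by
(\ref{E:xi}), with $\nu$ the weight of the vector to which that operator is
applied. For example, $\Psi^T_{V_1,\ldots,V_N}=\Psi^T_VJ(B\xi)$.

Let $\delta(\lambda)=\big(\Tr_{|M_{-\rho}}(Bq^{2\lambda})\big)^{-1}$, so that
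$\Psi^T_\C=e^{\mu+\rho}/\delta$. Following \cite{ES2}, put
$$\varphi^T_{V_1,\ldots,V_N}
=\delta\cdot(\JJ_T^{1\cdots N})^{-1}\,\Psi^T_{V_1,\ldots,V_N}.$$
For finite-dimensional $U_q(\m)$-modules we define $\Psi^\m$ in the same way,
using Verma modules over $U_q(\m)$ and the automorphism $B$. We put
$\varphi^\m=\delta\cdot(\JJ_\m^{1\cdots N})^{-1}\Psi^\m$.

A \emph{difference operator} is a finite sum
$\D=\sum_{\sigma\in\l_\RR}\TT_\sigma c_\sigma(\mu)$, where the $c_\sigma$ are
meromorphic matrix functions independent of $\lambda$. It acts on the right:
$$(\Psi\D)(\lambda,\mu)=\sum_\sigma\Psi(\lambda,\mu+\sigma)c_\sigma(\mu).$$
We call $\D$ \emph{trigonometric} if its coefficients are rational in
exponentials $q^{(\mu,\gamma)}$, and \emph{invertible} if its inverse is a
difference operator of the same kind. Looking at a highest $\sigma$ with
$c_\sigma\neq0$, we see that for each of the trace functions above
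\begin{equation}\label{E:free}
\Psi\D=0\quad\Longrightarrow\quad\D=0 .
\end{equation}

The function $F^T$ of \cite{ES2} is obtained from $\varphi^T$ by the substitution
$\mu\mapsto-\mu-\rho$ and by right multiplication by an invertible matrix
depending only on $\mu$. All the results below therefore hold for $F^T$, after
this substitution and a conjugation of the operators.

\subsection{The main results}

Throughout this subsection the triple is arbitrary.

Let $\Lambda\in P_+^T$ and $W=L_\Lambda$. The map $B:M_\Lambda\to M_\Lambda$
descends to an operator $B_W$ on $W$ (Lemma~\ref{L:Bmap}), which in general is not
invertible. Put $\chi_\Lambda(\lambda)=\Tr_{|W}(B_Wq^{2\lambda})$ and
\begin{equation}\label{E:DL}
\D_\Lambda=\sum_\tau\TT_{\bar\tau}\,\Tr_{|W[\tau]}
\Big(R_{WV_1}\big(B(\xi+\tau)-h^{(2\cdots N)}\big)\cdots
R_{WV_N}\big(B(\xi+\tau)\big)B_W\Big).
\end{equation}
Here $\tau$ runs over the weights of $W$, the trace is that of the block from
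$W[\tau]$ to itself, and $\xi$ is determined by the vector to which the whole
trace is applied.

\begin{theo}[Dual Macdonald-Ruijsenaars equations]\label{T:MR}
For every $\Lambda\in P_+^T$,
$$\varphi^T_{V_1,\ldots,V_N}\,\D_\Lambda
=\chi_\Lambda(\lambda)\,\varphi^T_{V_1,\ldots,V_N}.$$
The operators $\D_\Lambda$ commute, and the $\dim\l$ operators $\D_{\omega_I}$ are
algebraically independent.
\end{theo}

\noindent
For complete triples these are the equations of \cite{ES2}, Theorem 2.3. The proof
occupies Section 3.

Next, consider the diagonal operators on $V^\l$
$$D_j=q^{-(\bar h^{(j)},\,2\lambda+\bar h^{(j)}+2\bar h^{(j+1\cdots N)})},
\qquad j=1,\ldots,N .$$
They are the multipliers $D_j^{\vee,T}$ of \cite{ES2}, (2.9), except that the
factor $2$ in the last term is missing there, apparently by a misprint.

\begin{theo}[Dual qKZB equations]\label{T:KZB}
i) There are unique difference operators $K_1,\ldots,K_N$ such that
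$$\varphi^T_{V_1,\ldots,V_N}\,K_j=D_j^{\,d}\,\varphi^T_{V_1,\ldots,V_N}.$$
They are trigonometric and invertible. They commute with each other and with all
$\D_\Lambda$.

ii) More generally, let $k\in\Z$, let $V_j'$ be a finite-dimensional
$U_q(\g)$-module, and let $b:V_j\to V_j'$ be a linear map with $bx=B^k(x)b$ for
$x\in U_q(\m)$. Then there is a unique trigonometric difference operator $K$ such
that
$$\varphi^T_{V_1,\ldots,V'_j,\ldots,V_N}\,K
=b_jD_j^{-k}\,\varphi^T_{V_1,\ldots,V_j,\ldots,V_N}.$$
\end{theo}

\noindent
For a complete triple, the case $k=1$, $V_j'=V_j^B$ is the equation of \cite{ES2},
Theorem 2.4. The operators are constructed in Section 5 as finite products, by
means of the next theorem.

\begin{theo}[Reduction to the periodic part]\label{T:red}
There is an invertible trigonometric difference operator
$\mathcal P=\mathcal P_{V_1,\ldots,V_N}$ such that
$$\varphi^T_{V_1,\ldots,V_N}=\varphi^\m_{V_1,\ldots,V_N}\,\mathcal P .$$
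\end{theo}

\noindent
The proof is given in Sections 4 and 5.

\begin{theo}[Optimality]\label{T:opt}
i) The following conditions on $f\in\mathcal S$ are equivalent.
\begin{enumerate}
\item[(a)] For every finite-dimensional $V$ there is a difference operator $\D$
with $\Psi^T_V\D=f\,\Psi^T_V$.
\item[(b)] $f$ is a linear combination of functions $e^z\chi_\Lambda$, where
$\Lambda\in P_+^T$ and $z\in\l_\RR$ is orthogonal to $\Gamma_3$.
\end{enumerate}
ii) Let $k\geq1$. Suppose that for all $V_1,V_2$ there is a difference operator $K$
with $\varphi^T_{V_1,V_2}K=D_2^k\,\varphi^T_{V_1,V_2}$. Then $d$ divides $k$.
\end{theo}

\noindent
We prove this in Section 6.

\paragraph{Remark 1.} For a nilpotent triple, $\m=\l$ and
$\varphi^\m=e^{\mu+\rho}$. The trace function is then obtained from an exponential
by an invertible difference operator.

\paragraph{Remark 2.} Condition (a) must be imposed for all $V$. For a single $V$
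there can be more eigenvalues, as the case $V=\C$ shows; see also \cite{ESt}.

\paragraph{Example.} Let $\g=\mathfrak{sl}_3$, $\Gamma_1=\{\alpha_1\}$ and
$T\alpha_1=\alpha_2$. Then $\l=\C\rho$, and we write $\mu=m\rho$. For
$V=L_{2\omega_1}$, the space $V^\l$ has a basis consisting of a vector $v$ of weight
$2\omega_1-2\alpha_1$ and the vector $u=F_{\alpha_2}E_{\alpha_1}v$. Define
$\mathsf n$ by $\mathsf nv=u$, $\mathsf nu=0$, and put
$[x]=(q^x-q^{-x})/(q-q^{-1})$. Then $\chi_\rho=e^\rho$ and
$$\Psi^T_V=e^\mu\Big(1-\frac{q^{-m}}{[m+1]}\,e^{-\rho/2}\,\mathsf n\Big),\qquad
\D_\rho=\TT_\rho-\TT_{\rho/2}\,\frac{q}{[m+1][m+2]}\,\mathsf n .$$
In this case Theorem~\ref{T:MR} amounts to the identity
$q^{-m}[m+2]-q^{-m-1}[m+1]=q$.

\section{The dual Macdonald-Ruijsenaars equations}

Call a linear map $b:X\to X'$ between $U_q(\g)$-modules a \emph{$B$-map} if
$$bx=B(x)b\quad(x\in U_q(\b_-)),\qquad yb=bB^*(y)\quad(y\in U_q(\b_+)).$$
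A $B$-map sends $X[\sigma]$ to $X'[B\sigma]$ and sends singular vectors to singular
vectors. Its composition with an intertwiner is a $B$-map. Since $B$ and $B^*$
respect the coproduct, a tensor product of $B$-maps is a $B$-map.

\begin{lem}\label{L:Bmap}
The map $B:M_\zeta\to M_{B\zeta}$ is a $B$-map. For $\Lambda\in P_+^T$ it induces a
$B$-map $B_W$ from $W=L_\Lambda$ to itself.
\end{lem}

\begin{proof}
Only the relations with the $E_\beta$ need checking. The image of $B$ is generated
from $v_{B\zeta}$ by the $F_\gamma$ with $\gamma\in\Gamma_2$. So it is killed by
$E_\beta$ for $\beta\notin\Gamma_2$.

Let $\alpha\in\Gamma_1$. The equality $E_{T\alpha}Bx=BE_\alpha x$ holds for
$x=v_\zeta$. Assume it for $x$, and consider $F_\gamma x$. If
$\gamma\notin\Gamma_1$, both sides vanish, because $E_\alpha$ commutes with
$F_\gamma$ and $BF_\gamma=0$. If $\gamma\in\Gamma_1$, the equality follows from
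$[E_{T\alpha},F_{T\gamma}]=B([E_\alpha,F_\gamma])$.

Finally, the kernel of $M_\Lambda\to L_\Lambda$ is generated over $U_q(\n_-)$ by the
vectors $F_\alpha^{\langle\Lambda,\alpha^\vee\rangle+1}v_\Lambda$. Since
$\Lambda\in\l$, the map $B$ sends each of them to another one or to zero.
\end{proof}

\begin{lem}\label{L:BPhi}
If $b:W\to W'$ is a $B$-map of finite-dimensional modules and $w\in W[\tau]$, then
$(B\otimes b)\Phi^w_\zeta=\Phi^{bw}_{B\zeta}B$.
\end{lem}

\begin{proof}
Both sides are $B$-maps $M_\zeta\to M_{B(\zeta-\tau)}\otimes W'$, so they are
determined by their values on $v_\zeta$. Both values are singular vectors with
component $bw$ along $v_{B(\zeta-\tau)}$. They are equal by the uniqueness of
$\Phi^{bw}_{B\zeta}$.
\end{proof}

\begin{lem}\label{L:trR}
On $V^\l$ we have $\Tr_{|W}(\R^{VW}B_Wq_W^{2\lambda})=\chi_\Lambda(\lambda)$.
\end{lem}

\begin{proof}
Consider a term of $\R$ whose second factor has weight $-\gamma$, $\gamma\in Q_+$.
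It contributes to the trace on $W[\tau]$ only if $B\tau-\tau=\gamma$. Pairing with
$\rho\in\l$ gives $\gamma=0$, and then $\tau\in\l$. The remaining factor
$q^{\Omega_\h}$ acts on $V^\l\otimes W[\tau]$ as the identity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MR}]
The factor relating $\varphi^T$ to $\Psi^T$ stands on the left and does not depend
on $\mu$, so we may work with $\Psi^T$. Fix $v=v_1\otimes\cdots\otimes v_N$ and
$\xi$ as in (\ref{E:xi}). Consider the intertwiner
$$\Xi=\check\R_{VW}\big(\Phi^{v_1,\ldots,v_N}_{B\xi}\otimes1\big):
M_{B\xi}\otimes W\to M_\xi\otimes W\otimes V .$$
We compute $t=\Tr_{|M_\xi\otimes W}\big(\Xi\,(B\otimes B_W)\,q^{2\lambda}\big)$ in
two ways. The $\l$-weight spaces of $M_\xi\otimes W$ are finite-dimensional, so any
weight basis may be used.

Taking the trace over $M_\xi$ first and applying Lemma~\ref{L:trR}, we get
$t=\chi_\Lambda\,\Psi^T_{V_1,\ldots,V_N}v$.

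On the other hand, $M_\xi\otimes W$ is the direct sum of the images of the maps
$\Phi^w_{\xi+\tau}$, where $w\in W[\tau]$ runs over a weight basis of $W$. Put
$\zeta=B(\xi+\tau)$. Lemma~\ref{L:BPhi} and $N$ applications of (\ref{E:exch}) give
$$\Xi\,(B\otimes B_W)\,q^{2\lambda}\,\Phi^w_{\xi+\tau}
=\check\R_{VW}\Phi_\zeta^{v_1,\ldots,v_N,B_Ww}Bq^{2\lambda}
=\sum(\Phi^{w'}\otimes1)\,\Phi_\zeta^{v_1',\ldots,v_N'}Bq^{2\lambda},$$
where the $w'$ are basis vectors and
$$\sum w'\otimes v_1'\otimes\cdots\otimes v'_N
=R_{WV_1}(\zeta-h^{(2\cdots N)})\cdots R_{WV_N}(\zeta)(B_Ww\otimes v).$$
The diagonal block consists of the terms with $w'=w$. In such a term,
$v_1'\otimes\cdots\otimes v_N'$ has weight $B(\xi+\tau)-(\xi+\tau)$. Its trace over
$M_{\xi+\tau}$ is therefore
$\Psi^T_{V_1,\ldots,V_N}(\lambda,\mu+\bar\tau)(v_1'\otimes\cdots\otimes v_N')$.
Summing over $w$, we get $t=(\Psi^T_{V_1,\ldots,V_N}\D_\Lambda)v$. This proves the
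equation.

The commutator of two operators $\D_\Lambda$ annihilates $\Psi^T$, so it vanishes by
(\ref{E:free}). If $V^\l\neq0$, as we tacitly assume, a polynomial relation among the
$\D_{\omega_I}$ gives the same relation among the $\chi_{\omega_I}$. These functions
are algebraically independent, since their leading terms $e^{\omega_I}$ are.
\end{proof}

\section{Reduction of the traces to the periodic part}

For $\beta\in Q_+$, let $S_\beta\subset M_\xi[\xi-\beta]$ be the subspace killed by
all $E_\alpha$, $\alpha\in\Gamma_3$. Choose a basis of each $S_\beta$. By genericity,
\begin{equation}\label{E:dec}
M_\xi=\bigoplus_\beta\bigoplus_{s}i_s(M^\m_{\xi-\beta}).
\end{equation}
Here $s$ runs over the basis of $S_\beta$, and $M^\m_{\xi-\beta}$ is the Verma module
over $U_q(\m)$ whose highest weight is the restriction of $\xi-\beta$. The intertwiner
$i_s$ sends its highest weight vector to $s$.

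Comparing characters, we see that $\dim S_\beta$ is the number of ways to write
$\beta$ as an unordered sum of positive roots of positive depth. Hence only finitely
many $S_\beta$ of a given depth are nonzero, and the only one of depth zero is
$S_0=\C v_\xi$.

Let $\pi_\beta:M_\xi\to S_\beta$ be the projection which kills the other weight spaces
and $\sum_{\alpha\in\Gamma_3}F_\alpha M_\xi$. Define an operator on $V^\l$ by
$$P_\beta(\mu)v=\Tr_{|S_\beta}\big((\pi_\beta\otimes1)\Phi^v_{B\xi}B\big).$$
It is trigonometric, because $S_\beta$, $\pi_\beta$ and $\Phi^v_{B\xi}$ are found by
solving linear systems with trigonometric coefficients.

\begin{prop}\label{P:red}
The sum $P=\sum_\beta\TT_{-\bar\beta}P_\beta(\mu)$ is finite, the operator $P-1$ is
nilpotent, and
$$\Psi^T_V=\Psi^\m_V\,P .$$
\end{prop}

\begin{proof}
The map $B$ kills $S_\beta$ unless $\beta$ is a sum of elements of $\Gamma_1$. In that
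case $P_\beta$ sends $V[\nu]$ to $V[\nu+\beta-B\beta]$. By (\ref{E:eta}), it raises the
eigenvalue of $\eta$ by the depth of $\beta$. Since $\eta$ has finitely many eigenvalues
on $V^\l$, only finitely many $P_\beta$ are nonzero. Also $P_0=1$, and all the other
terms strictly raise $\eta$. Thus $P-1$ is nilpotent.

By Lemma~\ref{L:Bmap}, $Bx=B(x)B$ on $M_\xi$ for $x\in U_q(\m)$. So for $s\in S_\beta$
the vector $Bs$, which may be zero, is singular for $U_q(\m)$, and $Bi_s=i_{Bs}B$. Let
$p_s:M_\xi\to M^\m_{\xi-\beta}$ be the projections given by (\ref{E:dec}). Then
$$\Psi^T_V(\lambda,\mu)v=\sum_{\beta,s}\Tr_{|M^\m_{\xi-\beta}}
\big((p_s\otimes1)\Phi^v_{B\xi}\,i_{Bs}\,Bq^{2\lambda}\big).$$
For fixed $\beta$, the sum $\sum_s(p_s\otimes1)\Phi^v_{B\xi}i_{Bs}$ is a
$U_q(\m)$-intertwiner $M^\m_{B(\xi-\beta)}\to M^\m_{\xi-\beta}\otimes V$. Its matrix
element between the highest weight vectors is $P_\beta(\mu)v$. Its contribution is
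therefore $\Psi^\m_V(\lambda,\mu-\bar\beta)P_\beta(\mu)v$.
\end{proof}

\section{The dual qKZB equations}

To pass from Proposition~\ref{P:red} to Theorem~\ref{T:red}, we have to trade the left
factor $(\JJ_\m^{1\cdots N})^{-1}\JJ_T^{1\cdots N}$, which depends on $\lambda$, for a
difference operator in $\mu$.

Let $\mathbf V=(V_1,\ldots,V_N)$ and $\mathbf V'$ be $N$-tuples of finite-dimensional
$U_q(\m)$-modules, with tensor products $V$ and $V'$. Call a matrix
$A(\lambda):V^\l\to V'^\l$ \emph{admissible from $\mathbf V$ to $\mathbf V'$} if
$$A\,\varphi^\m_{\mathbf V}=\varphi^\m_{\mathbf V'}\,\widehat A$$
for some trigonometric difference operator $\widehat A$. By (\ref{E:free}), $\widehat A$
is unique. A composition of admissible matrices is admissible, and
$\widehat{A'A}=\widehat{A'}\widehat A$. We call $A$ an \emph{admissible isomorphism} if
both $A$ and $A^{-1}$ are admissible.

\begin{lem}\label{L:int}
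If $\phi:V\to V'$ is a $U_q(\m)$-intertwiner, then
$(\JJ_\m^{1\cdots N})^{-1}\phi\,\JJ_\m^{1\cdots N}$ is admissible.
\end{lem}

\begin{proof}
We have $(1\otimes\phi)\Phi^v=\Phi^{\phi v}$, so $\phi\,\Psi^\m_V=\Psi^\m_{V'}\phi$. The
required operator is $J_\m(B\xi)^{-1}\phi\,J_\m(B\xi)$, where $J_\m$ is the fusion
operator of $U_q(\m)$.
\end{proof}

\begin{lem}\label{L:rot}
The matrix $D_j^{-1}$ is an admissible isomorphism from $\mathbf V$ to
$(V_1,\ldots,V_j^B,\ldots,V_N)$.
\end{lem}

\begin{proof}
Put $U=V_1\otimes\cdots\otimes V_j$ and $U'=V_{j+1}\otimes\cdots\otimes V_N$. Let
$u\in U[\tau]$, and let $u'\in U'$ be a weight vector with $u\otimes u'\in V^\l$. Write
$u^B$ for $u$ viewed in $U^B$. We have $(B\otimes1)\Phi^u=\Phi^{u^B}B$, as in
Lemma~\ref{L:BPhi}. So cyclicity of the trace gives
$$q_U^{2\lambda}\,\Tr_{|M^\m_\xi}\big(\Phi^{u,u'}_{B\xi}Bq^{2\lambda}\big)
=\Tr_{|M^\m_{\xi+\tau}}\big(\Phi^{u',u^B}_{B(\xi+\tau)}Bq^{2\lambda}\big),$$
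up to the flip of the two factors. Applying the braiding
$U'\otimes U^B\to U^B\otimes U'$ and using (\ref{E:exch}) for $\m$, we obtain
$$(\R_\m^{21})_{U^B\otimes U'}\,q_U^{2\lambda}\,\Psi^\m_{U,U'}
=\Psi^\m_{U^B,U'}\,R^\m_{U^BU'}(B\xi)\,\TT_{\bar h^{(1\cdots j)}} .$$
The difference operator on the right is invertible. By (\ref{E:ABRR}), the matrix on
the left equals
$$(\J_\m)_{U^B\otimes U'}\;Y_j\;(\J_\m)^{-1}_{U\otimes U'},\qquad
Y_j=q^{(\bar h^{(1\cdots j)},\,2\lambda+\bar h^{(j+1\cdots N)})}.$$

By (\ref{E:coc}), on $V^\l$ we have
$$\JJ_\m^{1\cdots N}=(\J_\m)_{U\otimes U'}\cdot
\JJ_\m^{1\cdots j}(\lambda+\bar h^{(j+1\cdots N)})\,\JJ_\m^{j+1\cdots N}(\lambda).$$
The last two factors commute with $Y_j$. They do not change when $V_1,\ldots,V_j$ are
all twisted by $B$, since $\J_\m$ is fixed by $B\otimes B$. Also, $\Psi^\m_{U,U'}$ and
$\Psi^\m_{\mathbf V}$ differ only by fusion operators on the right. Hence $Y_j$ is an
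admissible isomorphism from $\mathbf V$ to
$(V_1^B,\ldots,V_j^B,V_{j+1},\ldots,V_N)$.

It remains to note that $Y_0=1$ and that $D_j^{-1}=Y_{j-1}^{-1}Y_j$ on $V^\l$.
\end{proof}

We now compare the two twists. Put
$$\theta=\R^{21}(\R_\m^{21})^{-1},\qquad Z'=((1-B)^{-1}\otimes1)\Omega_\z ,$$
and choose $n$ so that $B^n$ kills all elements of positive depth.

\begin{lem}\label{L:prod}
i) If $U,U'$ are finite-dimensional $U_q(\g)$-modules and $k\geq0$, then
$B_1^k(\theta)$ acts as an automorphism of the $U_q(\m)$-module $U^{B^{-k}}\otimes U'$.

ii) With the factors ordered from left to right by increasing $k$,
\begin{equation}\label{E:prod}
\J_\m^{-1}\J_T=\prod_{k=0}^{n-1}
\Big(Y^kB_1^k\big(\J_\m^{-1}\theta\,\J_\m\big)Y^{-k}\Big)\cdot B_1^n(q^{Z'}).
\end{equation}
\end{lem}

\begin{proof}
i) For $x\in U_q(\m)$, both $\R^{21}$ and $\R_\m^{21}$ conjugate $\Delta^{op}(x)$ into
$\Delta(x)$. So $\theta$ commutes with $\Delta(x)$. Applying $B^k$, as extended in
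Section 1.2, to the first factor, we see that $B_1^k(\theta)$ commutes with
$(B^k\otimes1)\Delta(x)$. The latter is the action of $x$ on $U^{B^{-k}}\otimes U'$. The
inverse of $B_1^k(\theta)$ is $B_1^k(\theta^{-1})$.

ii) Put $G=\J_\m^{-1}\J_T$. Using (\ref{E:ABRR}) for both twists, we get
$$\J_TY=\theta\,\R_\m^{21}q_1^{2\lambda}B_1(\J_\m)B_1(G)=\theta\,\J_\m YB_1(G).$$
Thus $G=(\J_\m^{-1}\theta\J_\m)\,YB_1(G)Y^{-1}$. Since $B_1(Y)=Y$, iterating $n$ times
gives (\ref{E:prod}) with last factor $Y^nB_1^n(G)Y^{-n}$.

Now grade by depth in the first tensor factor. The part of $\R^{21}$ of depth zero is
$q^{\Omega_\z}\R_\m^{21}$. Hence the part of $\J_T$ of depth zero solves (\ref{E:ABRR})
with this element in place of $\R^{21}$. So does $\J_\m q^{Z'}$, because
$\Omega_\z+B_1Z'=Z'$. The two solutions have the same Cartan part, so they coincide, by
the argument following Theorem~\ref{T:ESS}. Therefore $B_1^n(G)=B_1^n(q^{Z'})$, and this
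element commutes with $Y$.
\end{proof}

\begin{prop}\label{P:H}
If $V_1,\ldots,V_N$ are $U_q(\g)$-modules, then
$H=(\JJ_\m^{1\cdots N})^{-1}\JJ_T^{1\cdots N}$ is an admissible isomorphism from
$\mathbf V$ to itself.
\end{prop}

\begin{proof}
Put $a_j=\JJ_\m^{j,j+1\cdots N}$, $A_j=a_j\cdots a_{N-1}$ and $A_N=1$. Then
$H=H_1\cdots H_{N-1}$, where
$$H_j=A_{j+1}^{-1}\big(a_j^{-1}\JJ_T^{j,j+1\cdots N}\big)A_{j+1}.$$
Fix $j$. Evaluate (\ref{E:prod}) on $V_j\otimes(V_{j+1}\otimes\cdots\otimes V_N)$, and
replace $\lambda$ by $\lambda+\frac12\bar h^{(j\cdots N)}$. This may be done factor by
factor, since each factor has $\l$-weight zero. The element $Y$ becomes $D_j^{-1}$, which
commutes with $A_{j+1}$.

Let $\mathbf V^{[k]}$ be the tuple in which $V_j$ is replaced by $V_j^{B^{-k}}$. Let
$a_i^{[k]}$, $A_i^{[k]}$ be the corresponding matrices, and let $\theta_k$ and $\kappa$ be
the operators given by $B_1^k(\theta)$ and $B_1^n(q^{Z'})$. The operator $\kappa$ commutes
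with $U_q(\m)^{\otimes N}$. We obtain
$$H_j=\prod_{k=0}^{n-1}
\Big(D_j^{-k}\,(A_j^{[k]})^{-1}\theta_k\,A_j^{[k]}\,D_j^{k}\Big)\cdot\kappa .$$

By Lemma~\ref{L:prod} i), $\theta_k$ is a module automorphism of the tensor product of the
last $N-j+1$ members of $\mathbf V^{[k]}$. It therefore commutes with $a_i^{[k]}$ for $i<j$,
and
$$(A_j^{[k]})^{-1}\theta_kA_j^{[k]}=(A_1^{[k]})^{-1}\theta_kA_1^{[k]}.$$
By Lemma~\ref{L:int}, this is an admissible isomorphism from $\mathbf V^{[k]}$ to itself.
By the same lemma, $\kappa$ is an admissible isomorphism from $\mathbf V$ to itself. By
Lemma~\ref{L:rot}, $D_j^k$ is an admissible isomorphism from $\mathbf V$ to
$\mathbf V^{[k]}$. So each $H_j$ is a composition of admissible isomorphisms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:red}]
Proposition~\ref{P:red} gives
$\varphi^T_{\mathbf V}=H^{-1}\varphi^\m_{\mathbf V}\,J_\m(B\xi)^{-1}P\,J(B\xi)$. By
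Proposition~\ref{P:H}, we may take
$\mathcal P_{\mathbf V}=\widehat H^{-1}J_\m(B\xi)^{-1}P\,J(B\xi)$. All four factors are
invertible and trigonometric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:KZB}]
In ii), $b$ is a $U_q(\m)$-intertwiner $V_j^{B^k}\to V_j'$, so $b_j$ commutes with
$\JJ_\m^{1\cdots N}$. By Lemmas~\ref{L:int} and \ref{L:rot}, the matrix $A=b_jD_j^{-k}$ is
admissible from $\mathbf V$ to $\mathbf V'=(V_1,\ldots,V_j',\ldots,V_N)$. By
Theorem~\ref{T:red}, the operator
$$K=\mathcal P_{\mathbf V'}^{-1}\,\widehat A\;\mathcal P_{\mathbf V}$$
has the required property.

Since $B^d=1$ on $U_q(\m)$, part i) is the case $k=-d$, $b=1$. In that case $\widehat A$ is
invertible. Uniqueness follows from (\ref{E:free}). So does commutativity, because the
$D_j$ and the $\chi_\Lambda$ commute.
\end{proof}

\section{Optimality of the dual equations}

We use two known results. The first is the qKZB equation for two modules, valid for every
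triple (\cite{ES2}, Theorem 2.2 and (4.8)). It states that
\begin{equation}\label{E:qKZB}
\varphi^T_{V_1,V_2}(\lambda-\bar h^{(2)},\mu)\,C(\mu)
=(\JJ_T^{21})^{-1}\R\,\JJ_T\;\varphi^T_{V_1,V_2}(\lambda,\mu)
\end{equation}
for an invertible diagonal matrix $C(\mu)$. Here $\bar h^{(2)}$ is the weight in the target
of $\varphi^T_{V_1,V_2}$.

The second is Jantzen's twining character formula. Let $\mathbf W_T$ be the group of
$T$-fixed elements in the Weyl group of $\Gamma_3$. A $T$-orbit $I\subset\Gamma_3$ is a
disjoint union of diagrams of type $A_c$, with $c=1$ or $2$. Put
$\gamma_I=c\sum_{\beta\in I}\beta$. The longest element $s_I$ of the Weyl group of $I$ is its
only nontrivial $T$-fixed element. The $s_I$ generate $\mathbf W_T$, and they act on $\l$ as
the reflections
$$s_I\sigma=\sigma-\langle\sigma,\alpha^\vee\rangle\gamma_I\qquad(\alpha\in I).$$
With $\varepsilon(w)=\det(w|_\l)$, the formula reads
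\begin{equation}\label{E:Jan}
\delta\,\chi_\Lambda=\sum_{w\in\mathbf W_T}\varepsilon(w)\,e^{w(\Lambda+\rho)}
\qquad(\Lambda\in P_+^T).
\end{equation}
For a diagram automorphism and $q=1$, see \cite{J}, \cite{FSS}. The traces involved do not
depend on $q$, because a diagram automorphism permutes the canonical basis (cf.\
\cite{KLP}). For a general triple, $B$ is nilpotent in positive depth. So $\delta$ and
$\chi_\Lambda$ can be computed on the $U_q(\m)$-submodules generated by the highest weight
vectors, and (\ref{E:Jan}) still holds.

Taking $\Lambda=0$ and pairing $w$ with $s_Iw$, we see that $\delta\in\mathcal E$ and that
$1-e^{-\gamma_I}$ divides $\delta$.

Let $U$ be a finite-dimensional $U_q(\g)$-module. Consider the intertwiners
$\coev:\C\to U\otimes U^*$ and $\ev:U\otimes U^*\to\C$, given by
$\coev(1)=\sum u_i\otimes u_i^*$ and $\ev(u\otimes u^*)=u^*(q^{2\rho}u)$. Given elements
$a_{\bar\nu}\in\mathcal S$ indexed by the $\l$-weights of $U$, let $A$ be the operator on
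$(U\otimes U^*)^\l$ which multiplies by $a_{\bar\nu}$ where $\bar h^{(1)}=\bar\nu$.

\begin{lem}\label{L:loop}
We have
$$\ev\,\J_TA\,\J_T^{-1}\,\coev
=\sum_\nu\dim U[\nu]\,\frac{\delta(\lambda-\bar\nu)}{\delta(\lambda)}\,a_{\bar\nu}.$$
\end{lem}

\begin{proof}
First let $a_{\bar\nu}=\chi_\Lambda(\lambda-\bar\nu)$, and put $W=L_\Lambda$. Consider
$$X=\Tr_{|W}\big((\R^{W1})^{-1}\R^{2W}B_Wq_W^{2\lambda}\big)
\in U_q(\b_-)\otimes U_q(\b_+)\otimes\mathcal E .$$
The Yang-Baxter equation gives
$(\R^{W1})^{-1}\R^{2W}\R^{21}=\R^{21}\R^{2W}(\R^{W1})^{-1}$. Lemma~\ref{L:Bmap} and
(\ref{E:BR}) give $(\R^{W1})^{-1}B_W=B_W\,B_1(\R^{W1})^{-1}$. Hence
$$X\,\R^{21}q_1^{2\lambda}
=\R^{21}q_1^{2\lambda}\,\Tr_{|W}\big(\R^{2W}B_Wq_W^{2\lambda}B_1(\R^{W1})^{-1}\big)
=\R^{21}q_1^{2\lambda}B_1(X).$$
Cyclicity of the partial trace applies in the last step, because the factor being moved
shares only the component $W$ with the others.

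It follows that $X\J_T$ solves (\ref{E:ABRR}). So does
$\J_T\,\chi_\Lambda(\lambda+\frac12\bar h^{(2)}-\frac12\bar h^{(1)})$, which has the same
Cartan part. The two are therefore equal, and $\J_TA\J_T^{-1}=X$ on $(U\otimes U^*)^\l$.

The operator $\ev\,(\R^{W1})^{-1}\R^{2W}\coev$ on $W$ is composed of two braidings, $\ev$ and
$\coev$. So it is an intertwiner, hence a scalar. Take its diagonal entry at the lowest
weight vector, of weight $w_0\Lambda$. Only the Cartan parts of the R-matrices contribute,
and the scalar is
$$\sum_\nu\dim U[\nu]\,q^{2(\rho-w_0\Lambda,\nu)}
=\sum_\nu\dim U[\nu]\,q^{-2(\Lambda+\rho,\nu)} .$$
The left side of the lemma is this scalar times $\chi_\Lambda$. So is the right side, by
(\ref{E:Jan}) and the Weyl invariance of the character of $U$.

In general, the difference of the two sides is $\sum_{\bar\nu}c_{\bar\nu}a_{\bar\nu}$, with
$c_{\bar\nu}\in\mathcal S$ independent of $A$. We have shown that
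$\sum c_{\bar\nu}\chi_\Lambda(\lambda-\bar\nu)=0$ for all $\Lambda\in P_+^T$. Suppose that some
$c_{\bar\nu}\neq0$. Let $\sigma$ be a highest exponent occurring in any of them, with
coefficients $c_{\bar\nu,\sigma}$. The coefficient of $e^{\sigma+\Lambda}$ gives
$\sum c_{\bar\nu,\sigma}q^{-2(\Lambda,\bar\nu)}=0$. This contradicts the linear independence of
the distinct characters $\Lambda\mapsto q^{-2(\Lambda,\bar\nu)}$ of $P_+^T$.
\end{proof}

\begin{cor}\label{C:div}
If $A\,\varphi^T_{U,U^*}=\varphi^T_{U,U^*}K$ for some difference operator $K$, then
$$\sum_\nu\dim U[\nu]\,\delta(\lambda-\bar\nu)\,a_{\bar\nu}\in\delta\,\mathcal E .$$
\end{cor}

\begin{proof}
The hypothesis gives $\J_TA\J_T^{-1}\Psi^T_{U\otimes U^*}=\Psi^T_{U\otimes U^*}K'$, where $K'$
is the conjugate of $K$ by the fusion operator. Let $g=\ev\,\J_TA\J_T^{-1}\coev$. Since $\ev$
and $\coev$ are intertwiners, $g\,\Psi^T_\C=\Psi^T_\C\,(\ev\,K'\coev)$. As
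$\Psi^T_\C=e^{\mu+\rho}/\delta$, this forces $g\in\mathcal E$. Now apply Lemma~\ref{L:loop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:opt} i)]
The functions satisfying (a) form an algebra. It contains the $\chi_\Lambda$, by
Theorem~\ref{T:MR}. If $z\in\l_\RR$ is orthogonal to $\Gamma_3$, then tensoring with the
one-dimensional $U_q(\m)$-module of weight $z$ shows that $e^z\Psi_V^\m=\Psi_V^\m\TT_z$. By
Proposition~\ref{P:red}, $e^z\Psi_V^T=\Psi^T_VP^{-1}\TT_zP$. So (b) implies (a).

Assume (a). The case $V=\C$ shows that $f\in\mathcal E$. The case $V=U\otimes U^*$ gives
$f\varphi^T_{U,U^*}=\varphi^T_{U,U^*}\D$ for some $\D$. Multiplying (\ref{E:qKZB}) by
$f(\lambda)$, we get
$$f(\lambda)\,\varphi^T_{U,U^*}(\lambda-\bar h^{(2)},\mu)\,C
=\varphi^T_{U,U^*}(\lambda-\bar h^{(2)},\mu)\,C\D .$$
Since $\bar h^{(2)}=-\bar h^{(1)}$, this says that
$f(\lambda-\bar h^{(1)})\varphi^T_{U,U^*}=\varphi^T_{U,U^*}C\D C^{-1}$. Write
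$\delta f=\sum g_\sigma e^\sigma$. Corollary~\ref{C:div} gives
$$\sum_\sigma g_\sigma\Big(\sum_\nu\dim U[\nu]\,q^{-2(\sigma,\nu)}\Big)e^\sigma
\in\delta\,\mathcal E\qquad\text{for all }U .$$
The characters in parentheses span an algebra of functions of $\sigma$. This algebra
separates the orbits of the Weyl group of $\g$ in $\h_\RR$, because $|q|\neq1$. Hence the part
$g$ of $\delta f$ supported on any one orbit lies in $\delta\mathcal E$.

In particular $1-e^{-\gamma_I}$ divides $g$, so the coefficients of $g$ along each coset
$\sigma+\Z\gamma_I$ sum to zero. The exponents of $g$ lie on a sphere centered at $0$. If
$\sigma$ is one of them, the line $\sigma+\RR\gamma_I$ meets this sphere only in $\sigma$ and
$s_I\sigma$. So $g_\sigma\neq0$ implies
$$g_{s_I\sigma}=-g_\sigma,\qquad
\langle\sigma,\alpha^\vee\rangle\in\Z\setminus\{0\}\quad(\alpha\in I).$$
Thus $g$ is a linear combination of sums $\sum_w\varepsilon(w)e^{w\sigma}$, in which
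$\langle\sigma,\alpha^\vee\rangle$ is a positive integer for all $\alpha\in\Gamma_3$.

For such a $\sigma$, put
$\Lambda=\sum_{\alpha\in\Gamma_3}(\langle\sigma,\alpha^\vee\rangle-1)\omega_\alpha\in P_+^T$.
Then $z=\sigma-\rho-\Lambda$ lies in $\l_\RR$ and is orthogonal to $\Gamma_3$. By
(\ref{E:Jan}), the sum equals $\delta e^z\chi_\Lambda$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:opt} ii)]
Let $I\subset\Gamma_3$ be a $T$-orbit with components of type $A_c$. Choose $\alpha\in I$ and
take $U=L_{\omega_\alpha}$. On $(U\otimes U^*)^\l$ we have
$D_2=q^{(\bar h^{(1)},2\lambda-\bar h^{(1)})}$. By Corollary~\ref{C:div}, there is
$g\in\mathcal E$ with
$$\sum_\nu\dim U[\nu]\,q^{-k(\bar\nu,\bar\nu)}e^{k(\nu-\omega_\alpha)}\cdot
e^{-\rho}\delta(\lambda-\bar\nu)=e^{-\rho}\delta\cdot g .$$
The left side and $e^{-\rho}\delta$ are polynomials in the independent variables
$x_{I'}=e^{-\beta}$, $\beta\in I'$, where $I'$ runs over the classes. As $e^{-\rho}\delta$ has
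constant term $1$, the finite sum $g$ is a polynomial in these variables too.

Set $x_{I'}=0$ for $I'\neq I$, and put $x=x_I$, $r=c|I|$. In the formula for $\delta$, only
$w=1$ and $w=s_I$ survive. So $e^{-\rho}\delta(\lambda-\bar\nu)$ becomes
$q^{-2(\rho,\nu)}(1-q^{2(\gamma_I,\nu)}x^r)$, and $e^{-\rho}\delta$ becomes $1-x^r$. The
surviving weights of $U$ are the weights $\nu_0,\ldots,\nu_c$ of a vector representation of
$\mathfrak{sl}_{c+1}$, with $e^{\nu_i-\omega_\alpha}=x^i$. We have $(\gamma_I,\nu_i)\neq0$ exactly
for $i=0$ and $i=c$.

Hence there are nonzero constants $a,b$ such that $a+bx^{ck}=0$ whenever $x^r=1$. So $r$
divides $ck$, that is, $|I|$ divides $k$. Since $d$ is the least common multiple of the
numbers $|I|$, it divides $k$.
\end{proof}

\section{The classical case}

Theorems~\ref{T:MR}, \ref{T:KZB} and \ref{T:red} also hold for the twisted traces of
$U(\g)$-intertwiners introduced in \cite{ES1}. One replaces $q^{2\lambda}$ by $\exp(\lambda)$
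and $D_j$ by $\exp(-\lambda)_j$, and one sets $\R$, $\J_T$ and $\J_\m$ equal to $1$. A weight
$\mu$ is now generic if $(\mu,\beta)\notin\RR$ for all nonzero $\beta\in Q_+$. The proofs in
Sections 3 and 4 and those of Lemmas~\ref{L:int} and \ref{L:rot} are unchanged, and $H=1$.
The difference operators have coefficients rational in $\mu$.

\section{Kac-Moody algebras and spectral parameters}

Let $\g$ be a symmetrizable Kac-Moody algebra, with a real form $\h_\RR$ of $\h$ containing
the roots and $\rho$. Assume that $q$ is transcendental. We make no claim about
Theorem~\ref{T:opt} in this setting.

\paragraph{Arbitrary triples.} Define $\h_0$, $\l$ and $P_+^T\subset\h_\RR$ as before. We do
not assume that $\l$ is nondegenerate. As observed in \cite{ES2}, Section 8, the construction
of $B$ on $\h$ may fail. We replace its graph by the subspace
$$\mathcal L=\{(\xi,\xi')\in\h\oplus\h:\ \xi'-\xi\in\h_0,\
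(\xi,\alpha)=(\xi',T\alpha)\text{ for }\alpha\in\Gamma_1\}.$$
It contains the pairs $(\alpha,T\alpha)$, and $(\tau,\tau)\in\mathcal L$ exactly when
$\tau\in\l$. The map $B:M_\xi\to M_{\xi'}$ is defined for $(\xi,\xi')\in\mathcal L$.

Let $V$ be any module with real weights, let $\xi$ be generic, and let $v\in V[\xi'-\xi]$. The
intertwiner $\Phi^v_{\xi'}$ exists and is unique, provided it is allowed to take values in
$\prod_\sigma M_\xi[\sigma]\otimes V$. Put
$\Psi^T_V(\lambda;\xi,\xi')v=\Tr_{|M_\xi}(\Phi^v_{\xi'}Bq^{2\lambda})$.

\begin{theo}\label{T:KM}
For $\Lambda\in P_+^T$ and $W=L_\Lambda$,
\begin{multline*}
\chi_\Lambda(\lambda)\,\Psi^T_V(\lambda;\xi,\xi')\\
=\sum_{\beta\in\Z_{\geq0}\Gamma_1}
\Psi^T_V(\lambda;\xi+\Lambda-\beta,\xi'+\Lambda-T\beta)\,
\Tr_{|W[\Lambda-\beta]}\big(R_{WV}(\xi'+\Lambda-T\beta)B_W\big)
\end{multline*}
as formal series. The sum is finite if $\Gamma_1$ is of finite type.
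\end{theo}

\begin{proof}
Define a $B$-map by the same relations with the $E_\alpha$ and $F_\alpha$ as before, together
with the condition that it sends a weight $\sigma$ only to weights $\sigma'$ with
$(\sigma,\sigma')\in\mathcal L$. Then $q^{T\alpha}b=bq^\alpha$ for $\alpha\in\Gamma_1$. These are
the only relations with Cartan elements needed for tensor products and for
Lemmas~\ref{L:Bmap} and \ref{L:BPhi}.

In Lemma~\ref{L:trR}, a contribution from $W[\Lambda-\beta]$ requires $\beta-T\beta=\gamma$.
Again this gives $\gamma=0$ and $\Lambda-\beta\in\l$.

The map $\Xi$ is defined, because each of its components between weight spaces of
$M_{\xi'}\otimes W$ and $M_\xi\otimes W$ is a finite sum. Similarly, each block of $R_{WV}$
between two weight spaces of $W$ is a finite sum. The two computations of $t$ in Section 3
now apply. The term indexed by $\beta$ involves no exponent above $\xi+\Lambda-\beta$, so the sum
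converges formally. If $\Gamma_1$ is of finite type, only finitely many of the spaces
$W[\Lambda-\beta]$ are nonzero.
\end{proof}

\paragraph{Affine algebras.} Now let $\g$ be affine and $\Gamma_1\neq\Gamma$; complete triples
are treated in \cite{ESV}. The form is positive definite on real combinations of roots of
height zero, so $\h=\l\oplus\h_0$. If a real $x\in\l$ lies in the span of $\Gamma_1$, then
$x-Tx$ is isotropic of height zero, hence zero. The dimension count of \cite{ESS},
Section 3.1, therefore applies and produces $B$ on $\h$. The Lie algebra $\m$ is
finite-dimensional and reductive, and $\J_T$ is given by \cite{ES2}, Theorem 8.1.

Let each $V_j$ be a loop module $V_j^0[z_j,z_j^{-1}]$ with real weights, where $V_j^0$ is a
finite-dimensional module over the derived quantum affine algebra. Since $\varpi$ is positive
on the null root, its eigenspaces in $V_j$ are finite-dimensional $U_q(\m)$-modules. So $V^\l$
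is a direct sum of finite-dimensional blocks, indexed by the values of
$m_j=(\varpi,h^{(j+1\cdots N)})$, $1\leq j<N$.

Consider block matrices which lower each $m_j$ by at most a fixed amount. They form an
algebra, since each block of a product is a finite sum. This amounts to working with formal
Laurent series in the ratios $z_{j+1}/z_j$; we do not discuss convergence. By a difference
operator we now mean a matrix of this kind whose blocks are difference operators. We put
$\Psi^T_{V_1,\ldots,V_N}=\Psi^T_VJ(B\xi)$, and we let $\D_\Lambda$ be the operator of
Theorem~\ref{T:KM} conjugated by $J(B\xi)$. Note that $D_j$ now rescales $z_j$.

\begin{theo}
With these conventions, Theorem~\ref{T:red} and Theorem~\ref{T:KZB} i) hold for every
non-complete triple of an affine algebra.
\end{theo}

\begin{proof}
The weights of $V$ are finite in number modulo the null root, which does not lie in $\h_0$.
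So $V^\l$ has finitely many weights. As in Proposition~\ref{P:red}, $P_\beta\neq0$ then forces
$\beta$ to be a sum of boundedly many roots of the finite root system of $\Gamma_1$. On each
weight space of $V^\l$, the operator $P_\beta$ is the action of an element of $U_q(\g)$, so it
changes the $m_j$ by bounded amounts. Hence $P$ is a difference operator, and
Proposition~\ref{P:red} holds with the same proof.

The matrices $\varphi^\m$, $J_\m$, $\JJ_\m^{1\cdots N}$ and $D_j$ are block diagonal. Each block
comes from a tuple of finite-dimensional $U_q(\m)$-modules. So Lemmas~\ref{L:int} and
\ref{L:rot}, and (\ref{E:free}) for $\varphi^\m$, apply block by block.

Lemma~\ref{L:prod} uses only (\ref{E:ABRR}) and the intertwining property of $\R$, so it
remains valid. The matrices $J$, $\JJ_T^{1\cdots N}$ and $\theta_k$ decrease no $m_j$ and have
invertible diagonal blocks. They are therefore invertible in our algebra. Thus all the
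products in Section 5 are defined, and the proofs of Proposition~\ref{P:H} and of the two
theorems go through.
\end{proof}

\end{document}
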